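\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof that the Magnus and Burau kernels\\ have infinite rank first homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathcal{I}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\Bur}{Bur}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\maketitle

\begin{abstract}
Church and Farb proved that the Magnus kernel $\Mag_g$ and the Burau kernel $\Bur_n$ have first homology of infinite rank when $g\geq 2$ and $n\geq 6$. We give short, elementary proofs of both results. For $\Mag_g$, one entry of a $3\times 3$ matrix detects infinitely many independent commutators of disk-pushing maps, in all genera at once. For $\Bur_n$, forgetting strands gives a surjection onto a free group of infinite rank. The latter argument needs no computer calculation and also covers $n=5$.
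\end{abstract}

\section{Introduction}

\noindent
\textbf{The Magnus kernel.}
Fix a compact oriented surface $S$ of genus $g\geq 2$ with connected nonempty boundary, and put $\Gamma=\pi_1(S)$, with basepoint on $\partial S$. Write $\Gamma'=[\Gamma,\Gamma]$ and $\Gamma''=[\Gamma',\Gamma']$. The mapping class group $\Mod_{g,1}$ of $S$ relative to $\partial S$ acts on $\Gamma$. The kernel of its action on $\Gamma/\Gamma'$ is the \emph{Torelli group} $\Tor_{g,1}$, and the \emph{Magnus kernel} is
\[\Mag_g=\ker\big(\Mod_{g,1}\to\Aut(\Gamma/\Gamma'')\big).\]
The name reflects the fact that this is the kernel of the Magnus representation of $\Tor_{g,1}$ (see \cite{Ma,Fox}), although that representation plays no role below.

Suzuki \cite{Su} found the first nontrivial elements of $\Mag_g$. Church and Farb \cite{CF} then proved the following theorem.

\begin{theorem}\label{thm:magnus}
If $g\geq 2$, then $H_1(\Mag_g,\Z)$ has infinite rank.
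\end{theorem}

\begin{corollary}
If $g\geq 2$, then $\Mag_g$ is not finitely generated.
\end{corollary}

Their proof has two cases. For $g\geq 3$ they evaluate a variant of the Johnson homomorphism \cite{J} on a family of mapping classes supported on lanterns, and check independence with Fox calculus. For $g=2$ they use Suzuki's element together with Mess's theorem \cite{Me} that the Torelli group of the closed genus $2$ surface is free. Later, McNeill \cite{Mc} obtained higher-order versions for $g\geq 3$, and Satoh \cite{Sa} treated the corresponding subgroup of the automorphism group of a free group.

We define a homomorphism $\Theta\colon\Mag_g\to\Z[t,t^{-1}]$ and exhibit elements $f_1,f_2,\ldots$ of $\Mag_g$ with
\[\Theta(f_k)=(t^k-1)(1-t)^3.\]
The argument is the same for every $g\geq 2$. It uses neither Suzuki's theorem nor Mess's, and its only topological input is the existence of disk-pushing maps.

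The definition of $\Theta$ is modelled on those of Johnson and of Church--Farb, and the use of triangular matrices to study $\Gamma/\Gamma''$ goes back to Magnus \cite{Ma}. Point-pushing appears in the genus $2$ argument of \cite{CF}, where it is observed that Suzuki's element becomes a point-push when the boundary is capped. Two things shorten the proof here. First, certain commutators of disk-pushing maps lie in $\Mag_g$ for formal reasons (Proposition~\ref{prop:push}). Second, we measure how a mapping class moves an element \emph{outside} $\Gamma'$, whereas the homomorphism of \cite{CF} records its action on $\Gamma'$. This lets us detect mapping classes that act on the closed surface group by conjugation, and for these the calculation takes a few lines.

\bigskip
\noindent
\textbf{The Burau kernel.}
The braid group $B_n$ has standard generators $\sigma_1,\ldots,\sigma_{n-1}$, and its \emph{Burau representation} $\rho_n\colon B_n\to\GL_n(\Z[t,t^{-1}])$ is given by
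\[\rho_n(\sigma_i)=I_{i-1}\oplus\begin{pmatrix}1-t&t\\1&0\end{pmatrix}\oplus I_{n-i-1}.\]
Put $\Bur_n=\ker\rho_n$. Following work of Moody \cite{Mo} and Long--Paton \cite{LP}, Bigelow \cite{Big} proved that
\begin{equation}\label{eq:bigelow}
\Bur_n\neq 1\qquad\text{for all }n\geq 5.
\end{equation}
Church and Farb showed that $H_1(\Bur_n,\Z)$ has infinite rank for $n\geq 6$. They did so by evaluating a Johnson-type homomorphism on one of Bigelow's braids, a computer calculation whose output has 262 terms. We prove a stronger statement.

\begin{theorem}\label{thm:burau}
If $n\geq 5$, then $\Bur_n$ surjects onto a free group of infinite rank. Hence $H_1(\Bur_n,\Z)$ has infinite rank, and $\Bur_n$ is not finitely generated.
\end{theorem}

The surjection $\Phi$ forgets as many of the last strands as it can without killing $\Bur_n$. No particular element of the kernel is needed, only the bare fact \eqref{eq:bigelow}. The closest precedent is again the genus $2$ argument of \cite{CF}, which locates a nontrivial normal subgroup of infinite index in one of the two layers of a Birman exact sequence. We apply that idea to the tower of pure braid groups.

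To our knowledge, the case $n=5$ and the existence of the free quotient have not been recorded before. According to a recent preprint of Bharathram, Birman and Brendle \cite{BBB}, which we do not use, $\rho_4$ is faithful; this makes the range $n\geq 5$ sharp.

\section{Defining the homomorphisms}\label{sec:def}

Throughout, $[x,y]=xyx^{-1}y^{-1}$, mapping classes are composed as functions, and $R=\Z[t,t^{-1}]$.

\bigskip
\noindent
\textbf{The homomorphism $\Theta$.}
Let $U<\GL_3(R)$ be the group of upper triangular matrices with $1$'s on the diagonal. The map $s(X)=(X_{12},X_{23})$ is a homomorphism $U\to R^2$. Its kernel $C$ is central in $U$ and consists of the matrices $z(r)=I+rE_{13}$ with $r\in R$, where $E_{ij}$ denotes a matrix unit. We have $z(r)z(r')=z(r+r')$, and for $X,Y\in U$,
\begin{equation}\label{eq:heis}
[X,Y]=z(X_{12}Y_{23}-X_{23}Y_{12}).
\end{equation}

Choose a free basis $a_1,b_1,\ldots,a_g,b_g$ of $\Gamma$ in which the boundary loop is $\omega=[a_1,b_1]\cdots[a_g,b_g]$. Define $\lambda\colon\Gamma\to\GL_3(R)$ by
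\[\lambda(a_1)=\begin{pmatrix}t&0&0\\0&1&0\\0&0&1\end{pmatrix},\quad
\lambda(b_1)=\begin{pmatrix}1&0&0\\0&1&0\\0&0&t^{-1}\end{pmatrix},\quad
\lambda(a_2)=\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix},\]
sending the remaining generators to $I$. For each $i$ the matrices $\lambda(a_i)$ and $\lambda(b_i)$ commute, so $\lambda(\omega)=I$. All values of $\lambda$ are upper triangular, so $\lambda(\Gamma')\subset U$ and $\lambda(\Gamma'')\subset C$.

If $f\in\Mag_g$, then $f(a_1)a_1^{-1}\in\Gamma''$. We may therefore define $\Theta(f)\in R$ by
\[\lambda\big(f(a_1)a_1^{-1}\big)=z\big(\Theta(f)\big).\]

\begin{lemma}\label{lem:hom}
The map $\Theta\colon\Mag_g\to(R,+)$ is a homomorphism.
\end{lemma}

\begin{proof}
Let $f,h\in\Mag_g$. For $u\in\Gamma'$, the matrices $\lambda(f(u))$ and $\lambda(u)$ lie in $U$ and differ by an element of $C$. Central factors do not affect commutators, so $\lambda(f([u,v]))=\lambda([u,v])$ for all $u,v\in\Gamma'$. That is, $\lambda\circ f=\lambda$ on $\Gamma''$. Now apply $\lambda$ to the identity
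\[fh(a_1)\,a_1^{-1}=f\big(h(a_1)a_1^{-1}\big)\cdot f(a_1)a_1^{-1}.\]
Since $h(a_1)a_1^{-1}\in\Gamma''$, the result is $\Theta(fh)=\Theta(h)+\Theta(f)$.
\end{proof}

\noindent
\textbf{The homomorphism $\Phi$.}
We use two classical facts about the pure braid groups, due to Artin (see \cite[Section 1.3]{KT}). First, $P_n$ is generated by the braids
\[A_{ij}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i^2\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1},\qquad 1\leq i<j\leq n.\]
Second, forgetting the last strand is a surjection $P_m\to P_{m-1}$ whose kernel $L_m$ is free on $A_{1m},\ldots,A_{m-1,m}$.

Let $n\geq 5$. Setting $t=1$ in $\rho_n(\beta)$ gives the permutation matrix of $\beta$, so $\Bur_n\subset P_n$. For $1\leq m\leq n$, let $\varphi_m\colon P_n\to P_m$ be the surjection that forgets the last $n-m$ strands. The group $\varphi_m(\Bur_n)$ is trivial for $m=1$, and nontrivial for $m=n$ by \eqref{eq:bigelow}. Fix the least $m$ for which it is nontrivial. Then $\varphi_{m-1}(\Bur_n)=1$, so $\varphi_m$ restricts to a nontrivial homomorphism to a free group,
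\[\Phi\colon\Bur_n\to L_m.\]

\section{Computing the image of $\Theta$}

Glue a disk $D$ to $\partial S$. The resulting closed surface has fundamental group $\pi=\Gamma/\langle\!\langle\omega\rangle\!\rangle$. Every element of $\Mod_{g,1}$ fixes $\omega$, and so acts on $\pi$.

For each $u\in\Gamma$, choose a mapping class $p_u\in\Mod_{g,1}$ that acts on $\pi$ as conjugation $y\mapsto uyu^{-1}$. Such a \emph{disk-pushing map} is obtained by sliding $D$ around a loop representing $u^{-1}$ until it returns pointwise to its starting position, extending this motion to an isotopy of the closed surface, and restricting the final homeomorphism to $S$ (see \cite[Section 4.2]{FM}). Since $\pi$ and $\Gamma$ have the same abelianization, $p_u\in\Tor_{g,1}$.

\begin{proposition}\label{prop:push}
If $x\in\Gamma$ and $u,v\in\Gamma'$, then $[p_x,[p_u,p_v]]\in\Mag_g$.
\end{proposition}

\begin{proof}
Put $Q=\Gamma/\Gamma''$. We keep the same names for elements of $\Gamma$ and their images in $Q$, and for mapping classes and their images in $\Aut(Q)$. Write $\iota_q$ for conjugation by $q\in Q$. Let $W$ be the normal closure of $\omega$ in $Q$; it is contained in the abelian group $Q'=\Gamma'/\Gamma''$. Define
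\begin{align*}
E&=\{\alpha\in\Aut(Q):\alpha\text{ fixes $W$ pointwise}\},\\
A&=\{\alpha\in E:\alpha\text{ induces the identity on }Q/W\}.
\end{align*}
We make three observations.
\begin{enumerate}
\item[(a)] \emph{$E$ contains $\iota(Q')$ and the image of $\Tor_{g,1}$.} The first claim holds because $Q'$ is abelian. For the second, let $f\in\Tor_{g,1}$ and $q\in Q$. Then $f(q)=qc$ with $c\in Q'$, so $f(q\omega q^{-1})=qc\,\omega\,c^{-1}q^{-1}=q\omega q^{-1}$.
\item[(b)] \emph{$\iota(W)$ is central in $E$.} Indeed, $\alpha\iota_w\alpha^{-1}=\iota_{\alpha(w)}=\iota_w$ for $\alpha\in E$ and $w\in W$.
\item[(c)] \emph{$A$ is abelian.} This is a classical remark: if $\alpha,\beta\in A$ and $q\in Q$, then $\alpha(q)=wq$ and $\beta(q)=w'q$ with $w,w'\in W$, so $\alpha\beta(q)=w'wq=ww'q=\beta\alpha(q)$.
\end{enumerate}

By (a), both $p_u$ and $\iota_u$ lie in $E$. They induce the same automorphism of $Q/W$, because $Q/W$ is a quotient of $\pi$. Hence $p_u=\iota_u\alpha$ with $\alpha\in A$, and likewise $p_v=\iota_v\beta$ with $\beta\in A$.

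The four elements $\iota_u,\iota_v,\alpha,\beta$ commute with one another in $E/\iota(W)$. Indeed, $[\iota_u,\iota_v]=1$ since $Q'$ is abelian, $[\alpha,\beta]=1$ by (c), and
\[[\gamma,\iota_q]=\iota_{\gamma(q)q^{-1}}\in\iota(W)\qquad\text{for all }\gamma\in A,\ q\in Q.\]
It follows that $[p_u,p_v]\in\iota(W)$. By (a) and (b), this element commutes with $p_x$ in $\Aut(Q)$, which is the assertion.
\end{proof}

\begin{theorem}\label{thm:theta}
For every $g\geq 2$, the subgroup $\Theta(\Mag_g)$ of $R$ has infinite rank.
\end{theorem}

\begin{proof}
Take $u=[a_1,a_2]$ and $v=[b_1,a_2]$, and for $k\geq 1$ set
\[w_k=[a_1^k,[u,v]]\in\Gamma,\qquad f_k=[p_{a_1^k},[p_u,p_v]]\in\Mod_{g,1}.\]
Then $f_k\in\Mag_g$ by Proposition~\ref{prop:push}, and $f_k$ acts on $\pi$ as conjugation by $w_k$. Since $\lambda(\omega)=I$, the map $\lambda$ factors through $\pi$, and so
\[z\big(\Theta(f_k)\big)=\lambda(w_ka_1w_k^{-1}a_1^{-1}).\]

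Conjugation by $\diag(d_1,d_2,d_3)$ multiplies the $(i,j)$ entry of a matrix by $d_i/d_j$. Thus
\[s(\lambda(u))=(t,1)-(1,1)=(t-1,0),\qquad s(\lambda(v))=(1,t)-(1,1)=(0,t-1),\]
and \eqref{eq:heis} gives $\lambda([u,v])=z\big((1-t)^2\big)$. Conjugation by $\lambda(a_1)$ takes $z(r)$ to $z(tr)$. Therefore $\lambda(w_k)=z\big((t^k-1)(1-t)^2\big)$, and
\[\Theta(f_k)=(t^k-1)(1-t)^3.\]
These polynomials have distinct degrees, so they are linearly independent over $\Z$.
\end{proof}

By Lemma~\ref{lem:hom}, the group $\Theta(\Mag_g)$ is a quotient of $H_1(\Mag_g,\Z)$. This proves Theorem~\ref{thm:magnus}.

\section{Computing the image of $\Phi$}

Let $\lk_{ij}\colon P_n\to\Z$, for $i<j$, be the linking number of the $i$th and $j$th strands. This homomorphism takes the value $1$ on $A_{ij}$ and $0$ on the other generators. It is known that the first derivative of the Burau matrix at $t=1$ records these numbers (see for example \cite{SY}). We include the short proof of what we need.

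\begin{lemma}\label{lem:link}
Every $\lk_{ij}$ vanishes on $\Bur_n$.
\end{lemma}

\begin{proof}
For $\beta\in P_n$ there is a unique integer matrix $d(\beta)$ with
\[\rho_n(\beta)\equiv I+(t-1)\,d(\beta)\pmod{(t-1)^2},\]
and $d$ is a homomorphism from $P_n$ to the additive group of matrices. Conjugating $\beta$ by a braid conjugates $d(\beta)$ by the permutation matrix of that braid. From
\[\begin{pmatrix}1-t&t\\1&0\end{pmatrix}^2=I+(t-1)\begin{pmatrix}t&-t\\-1&1\end{pmatrix}\]
we read off $d(\sigma_i^2)$, and conjugating gives $d(A_{ij})=E_{ii}+E_{jj}-E_{ij}-E_{ji}$. So the $(i,j)$ entry of $d$ agrees with $-\lk_{ij}$ on the generators of $P_n$, and hence on all of $P_n$. Finally, $d$ vanishes on $\Bur_n$.
\end{proof}

\begin{theorem}\label{thm:phi}
For every $n\geq 5$, the group $N=\Phi(\Bur_n)$ is free of infinite rank.
\end{theorem}

\begin{proof}
By the choice of $m$, the group $N$ is a nontrivial subgroup of the free group $L_m$. It is normal, because $\Bur_n$ is normal in $P_n$ and $\varphi_m$ is surjective. Forgetting other strands does not change $\lk_{1m}$, so $\lk_{1m}$ vanishes on $N$ by Lemma~\ref{lem:link}. On the other hand $A_{1m}\in L_m$ and $\lk_{1m}(A_{1m})=1$. Hence $L_m/N$ is infinite.

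The rest is a standard covering argument. View $L_m$ as the fundamental group of a wedge of circles, and let $X$ be the regular cover with $\pi_1(X)=N$. Since $N\neq 1$, the graph $X$ contains an embedded circle $c$. The deck group $L_m/N$ acts freely on the vertices of $X$, so only finitely many of its elements carry $c$ to a circle meeting a given finite subgraph. As the deck group is infinite, we can choose inductively infinitely many pairwise disjoint translates of $c$. These are linearly independent in $H_1(X,\Z)$, so the free group $N$ has infinite rank.
\end{proof}

Thus $\Bur_n$ surjects onto $N$, and $H_1(\Bur_n,\Z)$ surjects onto the infinite rank group $H_1(N,\Z)$. This proves Theorem~\ref{thm:burau}.

\small
\begin{thebibliography}{BBB}

\bibitem[BBB]{BBB} V. Bharathram, J. S. Birman and T. E. Brendle, The Burau representation of the braid group is faithful for $n=4$, preprint (2026), arXiv:2607.05283.

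\bibitem[Big]{Big} S. Bigelow, The Burau representation is not faithful for $n=5$, \emph{Geom. Topol.} 3 (1999), 397--404.

\bibitem[CF]{CF} T. Church and B. Farb, Infinite generation of the kernels of the Magnus and Burau representations, \emph{Algebr. Geom. Topol.} 10 (2010), 837--851; arXiv:0909.4825.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem[Fox]{Fox} R. H. Fox, Free differential calculus I, \emph{Ann. of Math.} 57 (1953), 547--560.

\bibitem[J]{J} D. Johnson, An abelian quotient of the mapping class group $\mathcal{I}_g$, \emph{Math. Ann.} 249 (1980), 225--242.

\bibitem[KT]{KT} C. Kassel and V. Turaev, \emph{Braid groups}, Graduate Texts in Mathematics 247, Springer, 2008.

\bibitem[LP]{LP} D. D. Long and M. Paton, The Burau representation is not faithful for $n\geq 6$, \emph{Topology} 32 (1993), 439--447.

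\bibitem[Ma]{Ma} W. Magnus, On a theorem of Marshall Hall, \emph{Ann. of Math.} 40 (1939), 764--768.

\bibitem[Mc]{Mc} R. T. McNeill, A new filtration of the Magnus kernel of the Torelli group, arXiv:1308.3686.

\bibitem[Me]{Me} G. Mess, The Torelli groups for genus 2 and 3 surfaces, \emph{Topology} 31 (1992), 775--790.

\bibitem[Mo]{Mo} J. A. Moody, The Burau representation of the braid group $B_n$ is unfaithful for large $n$, \emph{Bull. Amer. Math. Soc.} 25 (1991), 379--384.

\bibitem[Sa]{Sa} T. Satoh, The kernel of the Magnus representation of the automorphism group of a free group is not finitely generated, arXiv:0910.0386.

\bibitem[SY]{SY} A. Shimizu and Y. Yaguchi, The crossing matrix and the Burau matrix of pure braids, preprint (2026), arXiv:2608.29147.

\bibitem[Su]{Su} M. Suzuki, The Magnus representation of the Torelli group $\mathcal{I}_{g,1}$ is not faithful for $g\geq 2$, \emph{Proc. Amer. Math. Soc.} 130 (2002), 909--914.

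\end{thebibliography}

\end{document}
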